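\documentclass{scrartcl}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Ro}{\mathring{R}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{The Closed Universe Recollapse Conjecture in Higher Dimensions: Ever-Expanding Vacuum Solutions on Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
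\maketitle

\begin{abstract}
We construct smooth solutions of the vacuum Einstein equations, with zero cosmological constant, whose Cauchy hypersurfaces are standard 4-spheres and which expand forever. They are future causally geodesically complete, their spatial volume tends to infinity, and they contain no maximal Cauchy hypersurface. We also give explicit solutions with these properties on all odd-dimensional spheres of dimension at least five. It follows that the analogue of the closed universe recollapse conjecture fails in vacuum in every spatial dimension greater than three.
\end{abstract}

\section{Introduction}
Let $M$ be a closed connected $n$-manifold. A \textit{vacuum universe on $M$} is a smooth maximal globally hyperbolic Lorentzian manifold with $\Ric=0$ whose Cauchy hypersurfaces are diffeomorphic to $M$. We say that it \textit{expands forever} if
\begin{itemize}
\item it is future causally geodesically complete,
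\item the future of some Cauchy hypersurface is foliated by Cauchy hypersurfaces whose volumes tend to infinity, and
\item no Cauchy hypersurface is maximal, i.e.\ has vanishing mean curvature.
\end{itemize}
The basic example is the Milne model $-ds^2+s^2g_Y$ over a closed hyperbolic manifold $(Y,g_Y)$.

The \textit{closed universe recollapse conjecture} \cite{BGT} predicts the opposite behavior for $M=S^3$ and $M=S^2\times S^1$. In its weakest form it says that the lengths of timelike curves are bounded. Stronger forms also assert the existence of a maximal Cauchy hypersurface, see \cite{BR}. Recollapse is known for Bianchi IX spacetimes \cite{LW} and for spherically symmetric ones \cite{Bur}, \cite{BR}. It can fail for matter that is only assumed to satisfy the strong energy condition \cite{CH}.

Gödeke and Rendall \cite[Section 6]{GR}, in their study of homogeneous vacuum solutions, proposed higher dimensions as a place to look for a counterexample. There are manifolds that carry Einstein metrics of both signs \cite{CL}, and the Lorentzian cones over the negative ones show that admitting positive scalar curvature does not force recollapse. Those manifolds have complicated topology. In this paper we treat the topologies that correspond to the conjecture, namely $S^n$ and $S^{n-1}\times S^1$. Our main theorem concerns the first dimension above three.

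\begin{thma}[The four-sphere] There is a vacuum universe on the standard $S^4$ that expands forever.
\end{thma}

At late times this universe is close to a flat circle bundle over a Milne orbifold, except near one point of the base, where it is close to a Riemannian Kerr instanton. The circle keeps a bounded length while the base expands. In odd dimensions no instanton is needed, and there are explicit solutions.

\begin{thmb}[Odd spheres] For every odd $n\ge5$ there is a vacuum universe on the standard $S^n$ that expands forever.
\end{thmb}

The products of these solutions with a flat circle also expand forever. Hence \textit{for every $n\ge4$, recollapse fails in vacuum on $S^n$ or on $S^{n-1}\times S^1$}. The examples are not homogeneous. We do not settle the original case $n=3$, and we do not treat the spheres $S^6,S^8,\ldots$.

\subsection{Overview of the proof}
For large $k$, the $k$-fold cyclic cover $Y$ of $S^3$ branched along the figure-eight knot is hyperbolic. The mapping torus of the covering transformation is therefore the Cauchy hypersurface of a flat expanding spacetime, a quotient of the Kaluza--Klein spacetime studied in \cite{BFK}. By theorems of Zeeman and Gordon, one surgery along a circle turns the mapping torus into $S^4$. Near this circle the geometry approaches the quotient of $\R^4$ by a screw motion. This is also the geometry at infinity of a Kerr instanton on $\R^2\times S^2$, so the surgery can be carried out with a small error in the Einstein equations.

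We remove the error in two steps. First we construct a metric whose Ricci tensor decays faster than every power of time. Then we correct it by solving a wave equation backwards from infinity. This division, and the alternation between two model problems in the first step, follow Hintz's gluing of small black holes \cite{Hin}. In the second step we must allow for unstable modes of the instanton, cf.\ \cite{GPY}. We control them by a topological shooting argument of the kind used for multi-solitons in \cite{CMM}. Kerr instantons have recently also been used as bubbles in the construction of Riemannian Einstein metrics on $S^4$ \cite{KerrS4}.

For Theorem B we combine two known ingredients: the negative Sasakian geometry of Brieskorn spheres \cite{BGM} and the local form of the generalized Taub--NUT metrics \cite{PP}.

\section{Preliminaries}
We write $\Delta$ and $\Box$ for $\tr\nabla^2$ in Riemannian and Lorentzian signature. The action $\Ro$ of the curvature on symmetric 2-tensors is normalized by $\Ro g=\Ric$. Constants denoted by $C$ may change from line to line.

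\subsection{A criterion for eternal expansion}
\begin{lemma}\label{criterion}
Let $g$ be a Ricci-flat Lorentzian metric on $[T,\infty)\times M$, $T>0$. Let $t$ be the first coordinate and $\Sigma_t$ its level sets. Suppose that $C^{-1}\le-g(\nabla t,\nabla t)\le C$, that $\vol\Sigma_t\to\infty$, and that
\[\Hess t\,(v,v)\le Ct^{-3/2}dt(v)^2\]
for all causal vectors $v$. Then the maximal development of the data on $\Sigma_T$ expands forever.
\end{lemma}
\begin{proof}
The $\Sigma_t$ are compact, so $t\to\infty$ along every future inextendible causal curve. Along a future directed causal geodesic we have $(\log t')'\le Ct^{-3/2}t'$. Thus $t'$ is bounded and the geodesic is future complete. Every point in the future of $\Sigma_T$ lies on a geodesic normal to $\Sigma_T$, so this future is exactly $[T,\infty)\times M$.

Suppose that $S$ is a maximal Cauchy hypersurface. By Raychaudhuri's equation, the Jacobian of its normal exponential map is at most $1$ up to the first focal point. Hence the points in the future of $S$ at Lorentzian distance at most $d$ have total volume at most $d\vol S$. For large $t$, the hypersurface $\Sigma_t$ lies in the future of $S$, at distance at most $Ct$. Therefore $\int_T^t\vol\Sigma_\xi\,d\xi=O(t)$, a contradiction.
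\end{proof}
The hypotheses of the lemma are preserved under products with a flat circle.

\subsection{The flat model}\label{flat}
\begin{lemma}\label{hyp}
For large $k$, the $k$-fold cyclic cover $Y$ of $S^3$ branched along the figure-eight knot has a hyperbolic metric $g_Y$ with the following property. There are isometries $\tau,\sigma$ with a common fixed point $p$ such that $\tau$ generates the covering group, $d\tau_p$ is the rotation by $2\pi/k$ about the third axis, and $d\sigma_p=\operatorname{diag}(1,-1,-1)$.
\end{lemma}
\begin{proof}
By the hyperbolic Dehn surgery theorem \cite{Thu}, the orbifold $S^3$ with cone angle $2\pi/k$ along the knot is $\mathbb H^3/\Gamma$ for large $k$. The manifold $Y$ corresponds to the commutator subgroup of $\Gamma$. A strong inversion of the knot lifts to a homeomorphism of $\mathbb H^3$ that reverses a singular axis. The induced automorphism of $\Gamma$ inverts the rotations about this axis and changes the sign of translation lengths along it. By Mostow rigidity this automorphism is conjugation by an isometry. That isometry reverses the axis and acts as a reflection on the normal plane at its fixed point. So it is a half-turn, and it descends to $Y$.
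\end{proof}

Let $\mathcal C=(0,\infty)\times Y$ carry the flat metric $-ds^2+s^2g_Y$. Near the ray over $p$ we have Minkowski coordinates $(x^0,x)$, with $s^2=(x^0)^2-|x|^2$. We need a concave time function that equals $x^0$ near this ray. Choose a smooth, concave, nondecreasing function $\psi$ on $[1,\infty)$ with $\psi(v)=v$ near $1$ and $\psi$ constant for $v\ge v_1$, where $v_1>1$ is close to $1$. Put
\[t:=s\,\psi(v),\qquad v:=x^0/s,\]
and extend $t$ to $\mathcal C$ as a constant multiple of $s$. Then $dt=\psi'dx^0+(\psi-v\psi')ds$ is timelike, and
\begin{equation}\label{concave}
\Hess t=-(\psi-v\psi')\,s\,g_Y+s\psi''\,dv^2\le0 .
\end{equation}
Fix $\delta>0$ such that $t=x^0$ for $|x|\le3\delta x^0$. We use $y:=x/t$ as coordinates on $Y$ near $p$.

For $\ell>0$, the \textit{flat model} is
\[(\mathcal C\times\R)\big/\big((z,\theta)\sim(\tau z,\theta+\ell)\big),\qquad g_\flat:=-ds^2+s^2g_Y+d\theta^2 .\]
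We extend $\sigma$ to it by $\theta\mapsto-\theta$. A tensor is called \textit{invariant} if it is preserved by $\sigma$ and by the flow of $\partial_\theta$. Invariant tensors are sections over $\mathcal C$ of tensor powers of the flat bundle $T^*\mathcal C\oplus\R\,d\theta$, equivariant under the finite group $\langle\tau,\sigma\rangle$.

\subsection{The Kerr instanton}
Let $a:=(k^2-1)^{-1/2}$, $D:=r^2-2r-a^2$ and $S:=r^2-a^2\cos^2\vartheta$. The Riemannian Kerr metric of mass one is
\[g_K=S\Big(\frac{dr^2}{D}+d\vartheta^2\Big)+\frac DS\big(d\theta+a\sin^2\vartheta\,d\varphi\big)^2+\frac{\sin^2\vartheta}{S}\big((r^2-a^2)d\varphi-a\,d\theta\big)^2,\]
where $r\ge r_+:=1+\sqrt{1+a^2}$. Put $\kappa:=\sqrt{1+a^2}/(2r_+)$ and $\Omega:=a/(2r_+)=\kappa/k$. With $\kappa\theta$ as polar angle in $\R^2$ and $\varphi-\Omega\theta$ as azimuth on $S^2$, this is a smooth complete Ricci-flat metric on $K:=\R^2\times S^2$, see \cite{GH}. The corresponding identification is
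\[(\theta,\varphi)\sim(\theta+\ell,\varphi+2\pi/k),\qquad\ell:=2\pi/\kappa .\]
From now on we use this $\ell$ in the flat model.

Let $x\in\R^3$ have spherical coordinates $(r,\vartheta,\varphi)$. For large $r$ we have $g_K=dx^2+d\theta^2+O(r^{-1})$, with coefficients that are smooth in $1/r$ and $x/r$. The map $\sigma(x^1,x^2,x^3,\theta)=(x^1,-x^2,-x^3,-\theta)$ is an isometry of $K$, so invariant tensors on $K$ are defined as above. As $k\to\infty$, the metrics converge locally smoothly on $\R^2\times S^2$ to the Riemannian Schwarzschild metric. For this limit, ``invariant'' includes invariance under $\partial_\varphi$.

We set $L:=\Delta$ on functions and 1-forms, and $L:=\Delta+2\Ro$ on symmetric 2-tensors. On the components of an invariant tensor in the coframe $(dx,d\theta)$,
\[Lu=\Delta_{\R^3}u+O(r^{-1})\partial^2u+O(r^{-2})\partial u+O(r^{-3})u .\]
Interior estimates on annuli and repeated inversion of $\Delta_{\R^3}$ give the following standard facts, cf.\ \cite[Chapter 5]{Mel}. All bounds and expansions in them may be differentiated.
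\begin{itemize}
\item[(A1)] If $Lu=0$ and $u=O(r^\gamma)$ with $\gamma<1$, then the components of $u$ converge to constants at infinity. If these vanish, then $u=O(r^{-1})$.
\item[(A2)] Suppose that $u=O(r^{-1/2})$ and that $Lu$ has an asymptotic expansion in terms $r^{-l}(\log r)^qc_{lq}(x/r)$ with integers $l\ge3$ and finitely many $q$ for each $l$. Then $u$ has such an expansion with $l\ge1$.
\end{itemize}

\begin{lemma}\label{kernel} For large $k$ the following holds.
\begin{enumerate}
\item[(i)] An invariant harmonic function of size $O(r^\gamma)$, $\gamma<1$, is constant. An invariant harmonic 1-form of this size vanishes.
\item[(ii)] An invariant symmetric 2-tensor $h$ with $Lh=0$ that tends to zero at infinity vanishes.
\end{enumerate}
\end{lemma}
\begin{proof}
No nonzero constant 1-form on $\R^3\times\R$ is fixed by both $\sigma$ and the rotation by $2\pi/k$. So (i) follows from (A1) and the maximum principle. The same argument applies to the Schwarzschild metric.

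We first prove (ii) for the Schwarzschild metric $g=f\,d\theta^2+f^{-1}dr^2+r^2g_{S^2}$, $f=1-2/r$. By (A1), $h=O(r^{-1})$. The 1-form $\dv h-\frac12d\tr h$ is harmonic and decays, so it vanishes. Thus $h$ solves the linearized equation $\Ric'(h)=0$. After projecting, we may assume that $h$ has pure parity and is built from one axisymmetric spherical harmonic $Z$ of degree $l$. We claim that $h=\mathcal L_Xg$ with $X=O(\log r)$. We use the Regge--Wheeler reduction \cite{RW} in the covariant form of \cite{MP}, which does not depend on the signature of the two-dimensional factor $\R^2$.

\textbf{Odd parity.} After subtracting $\mathcal L_Xg$ with $X$ bounded, we have $h=r^2A\odot *dZ$ for a 1-form $A=O(r^{-2})$ on $\R^2$. The field equation is
\[d^*(r^4dA)+(l-1)(l+2)r^2A=0 .\]
We pair it with $A$ and integrate. The boundary term is $O(r^{-1})$. For $l\ge2$ we get $A=0$. For $l=1$ we get $A=d\chi$ with $\chi=O(r^{-1})$, and then $h$ is the Lie derivative of $g$ along a bounded field.

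\textbf{Even parity, $l\ge1$.} Let $j\otimes dZ+dZ\otimes j$ be the mixed part of $h$, and let $r^2G\,(\Hess_{S^2}Z)^\circ$ be its trace-free spherical part. Subtracting $\mathcal L_Xg$ with
\[X^\flat=\big(j-\tfrac12r^2dG\big)Z+\tfrac12r^2G\,dZ\]
leaves $(\mathbf H+r^2Jg_{S^2})Z$, where $\mathbf H$ is a tensor and $J$ a function on $\R^2$. For $l\ge2$ the field $X$ is bounded, and the trace-free spherical field equation is $\tr\mathbf H=0$. For $l=1$ the function $G$ is free, and we choose it so that $\tr\mathbf H=0$. This is an equation $(r^2fG')'=O(r^{-1})$, which has a solution $G=O(r^{-1}\log r)$ that is smooth on $\R^2$. In both cases $X=O(\log r)$, and $\mathbf H$ and $J$ decay.

Write $\mathbf H=H(f^{-1}dr^2-f\,d\theta^2)+2H_1\,dr\,d\theta$. Smoothness forces $H=H_1=0$ at $r=2$. The mixed field equation is $\dv\mathbf H=dJ$, that is, $(fH_1)'=0$ and $fJ'=(fH)'$. So $H_1=0$, and the perturbation is static. For a static metric $V^2d\theta^2+\gamma$ the $\theta\theta$-equation is $\Delta_\gamma V=0$. Its linearization is $(r^2fH')'-2(J-H)'=l(l+1)H$. Hence
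\[(r^2fH')'=\Big(l(l+1)+\frac4{r^2f}\Big)H .\]
The maximum principle gives $H=0$, and then $J=0$.

\textbf{Even parity, $l=0$.} Let $r^2Jg_{S^2}$ be the spherical part of $h$ and $c:=J(2)$. The field $X=\frac12r(J-c)\partial_r+\chi(r)\partial_\theta$ with $f\chi'=h_{r\theta}$ is smooth, and
\[h-cg-\mathcal L_Xg=A\,f^{-1}dr^2+B\,f\,d\theta^2 .\]
By the linearized Birkhoff theorem, $A=c_1/(r-2)$ and $B=c_2-A$. Smoothness at $r=2$ gives $c_1=c_2=0$. Now $h_{\theta\theta}=cf+X^rf'\to c$ at infinity. So $c=0$ and $X=O(\log r)$.

This proves the claim. By averaging we may take $X$ invariant. The equation $\dv h=\frac12d\tr h$ says that $\Delta X=0$. Thus $X=0$ by (i), and $h=0$.

Finally, suppose that (ii) fails for a sequence $k\to\infty$, with tensors $h_k$ normalized by $\sup r^{1/2}|h_k|=1$. Uniformly in $k$ we have $\Delta|h_k|\ge-Cr^{-3}|h_k|$, and $(\Delta+Cr^{-3})r^{-1/2}<0$ for $r\ge R$. Since $r^{1/2}|h_k|\to0$ at infinity, the maximum principle shows that the supremum is attained in $\{r\le R\}$. A subsequence converges to a nonzero solution of size $O(r^{-1/2})$ on the Schwarzschild manifold. The flow of $\partial_\theta$ for time $\ell$ rotates $S^2$ by $2\pi/k$, so the limit is invariant under $\partial_\varphi$, as well as under $\partial_\theta$ and $\sigma$. This is a contradiction.
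\end{proof}

We now fix a large $k$. A symmetric 2-tensor on $\R\times K$ splits into a function, a 1-form and a symmetric 2-tensor on $K$. We let $L$ act on all three parts.

\begin{lemma}\label{inner} The following holds for invariant tensors of this type.
\begin{enumerate}
\item[(i)] If $f$ has an expansion as in (A2) with $l\ge3$, then $f=Lu$, where $u$ has an expansion with $l\ge1$.
\item[(ii)] There are finitely many $L^2$-orthonormal, exponentially decaying tensors $e_i$ with $Le_i=\omega_i^2e_i$, $\omega_i>0$, such that all compactly supported $h$ satisfy
\[\int_K\big(|\nabla h|^2+r^{-2}|h|^2\big)\le C\int_K\big(|\nabla h|^2-2\langle\Ro h,h\rangle\big)+C'\sum_i(h,e_i)_{L^2}^2 .\]
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\dot H$ be the completion of the compactly supported invariant tensors in the norm $\|\nabla h\|_{L^2}$. Hardy's inequality on $\R^3$ and Kato's inequality give $\|h/r\|_{L^2}\le C\|\nabla h\|_{L^2}$. Since $\Ro=O(r^{-3})$, the form $Q(h):=\int(|\nabla h|^2-2\langle\Ro h,h\rangle)$ is a compact perturbation of the squared norm. So $L\colon\dot H\to\dot H^*$ is Fredholm of index zero. If $u\in\dot H$ and $Lu$ is as in (i), interior estimates give $u=O(r^{-1/2})$. In particular $L$ is injective by Lemma \ref{kernel}, hence invertible. In (i) we have $rf\in L^2$, so $f\in\dot H^*$, and (A2) applies.

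The form $Q$ has finite index. Thus the positive $L^2$-spectrum of $L$ consists of finitely many eigenvalues $\omega_i^2$. The eigentensors decay exponentially because $\Ro\to0$. The form $Q(h)+\sum\omega_i^2(h,e_i)^2$ is nonnegative. If it vanishes at $h\in\dot H$ and all $(h,e_i)$ vanish, then $Lh=0$ and so $h=0$. Hence $Q(h)+\sum(\omega_i^2+1)(h,e_i)^2$ is positive definite. Being a compact perturbation of the squared norm, it is coercive.
\end{proof}

\section{Ever-expanding vacuum solutions on spheres}
We first describe the glued spacetime. Then we prove Theorems \ref{main1} and \ref{main2}. By Lemma \ref{criterion} they imply Theorems A and B.

\subsection{The glued spacetime}
Fix a large $R$ and let $T\gg R/\delta$. The region $R\le|x|\le3\delta t$, with coordinates $(t,x,\theta)$, occurs both in the flat model and in $[T,\infty)\times K$. Let $\M$ be obtained from the part $t\ge T$ of the flat model by replacing $\{|x|\le3\delta t\}$ with the subset $\{r\le3\delta t\}$ of $[T,\infty)\times K$. We extend $r$ to a positive invariant function on $\M$ that is homogeneous of degree one on the remaining part of $\mathcal C$.

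Let $\chi$ be a cutoff function with $\chi=1$ on $[0,\delta]$ and $\chi=0$ on $[2\delta,\infty)$. Define
\[g_0:=\begin{cases}-dt^2+g_K&\text{for }r\le\delta t,\\ g_\flat+\chi(r/t)\,(g_K-dx^2-d\theta^2)&\text{for }\delta t\le r\le2\delta t,\\ g_\flat&\text{elsewhere.}\end{cases}\]
Here we have chosen the extension so that $r>3\delta t$ outside the replaced region. We will increase $T$ several times without comment.

\begin{lemma}\label{top}
The level sets $\Sigma_t$ of $t$ are diffeomorphic to the standard $S^4$. Hence $\M\cong[T,\infty)\times S^4$.
\end{lemma}
\begin{proof}
The manifold $\Sigma_t$ is the union of $D^2\times S^2\subset K$ and the mapping torus of $\tau$ on $Y\setminus B$, where $B$ is a small ball around $p$. By Zeeman's theorem \cite{Zee}, this mapping torus is the exterior in $S^4$ of the $k$-twist spin of the figure-eight knot. Any way of gluing $D^2\times S^2$ to the exterior of a 2-knot gives either $S^4$ or its Gluck twist along the knot \cite{Glu}. For twist-spun knots the Gluck twist is diffeomorphic to $S^4$ \cite{Gor}. The last statement holds because $t$ is a proper submersion.
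\end{proof}

To describe the two asymptotic regimes, put
\[\eta:=r/t,\qquad\rho:=1/r,\qquad\text{so that}\quad\eta\rho=1/t .\]
We compactify $\M$ to a manifold with corners by adding an \textit{inner face} $\eta=0$ and an \textit{outer face} $\rho=0$. The inner face is reached as $t\to\infty$ at a fixed point of $K$. The outer face is reached along the rays of $\mathcal C$. Near their intersection the coordinates are $(\eta,\rho,x/r,\theta)$. We take components of tensors in $t$-independent frames for bounded $r$, in $(dt,dx,d\theta)$ for $R\le r\le3\delta t$, and in frames parallel along the rays elsewhere.

Let $\PP^{i,j}$ be the space of invariant tensors whose components are polyhomogeneous \cite{Mel}, with terms
\[\eta^{i'}(\log\eta)^{q}\ \text{ at the inner face},\qquad\rho^{j'}(\log\rho)^{q}\ \text{ at the outer face}.\]
Here $i'\ge i$ and $j'\ge j$ are integers, and each power carries finitely many logarithms. Orders add under products, and $r\nabla^{g_0}$ preserves $\PP^{i,j}$. Elements of $\PP^{j,j}$ are $O(t^{-j+\varepsilon})$ for every $\varepsilon>0$.

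An element of $\PP^{i,j}$ has an \textit{inner part} $t^{-i}\sum_q(\log t)^qu_q$, where the $u_q$ are tensors on $K$ with expansions starting at the power $r^{i-j}$. This part vanishes exactly when the element lies in $\PP^{i+1,j}$. Similarly, it has an \textit{outer part} $t^{-j}\sum_q(\log t)^qu_q$, which vanishes exactly on $\PP^{i,j+1}$. Here the $u_q$ are parallel along the rays, and we regard them as sections over $Y\setminus\{p\}$. At $p$ they have expansions in terms $|y|^l(\log|y|)^mc_{lm}(y/|y|)$ with integers $l\ge i-j$. An invariant finite sum of this form with $l\ge0$ is called an \textit{outer term of order $j$}.

We use the wave map gauge. Put
\begin{equation}\label{gauge}
W(g)_\lambda:=g_{\lambda\alpha}\,g^{\mu\nu}\big(\Gamma(g)-\Gamma(g_0)\big)^\alpha_{\mu\nu},\qquad P(g)_{\mu\nu}:=\Ric(g)_{\mu\nu}-\nabla^g_{(\mu}W(g)_{\nu)} .
\end{equation}
The contracted Bianchi identity gives
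\begin{equation}\label{bianchi}
\Box_gW+\Ric(g)\cdot W=-2\dv_gP+d\tr_gP .
\end{equation}
Let $g\in g_0+\PP^{1,1}$ and $u\in\PP^{i,j}$ with $i,j\ge1$. The expressions $r^2P$ and $rW$ are smooth functions of the metric and its $r\nabla^{g_0}$-derivatives, with coefficients that are smooth up to both faces. Therefore
\begin{equation}\label{diff}
r^2\big(P(g+u)-P(g)\big)\in\PP^{i,j},\qquad r\big(W(g+u)-W(g)\big)\in\PP^{i,j}.
\end{equation}
At a Ricci-flat background the linearization of $P$ is $-\frac12(\Box+2\Ro)$. Moreover $r\partial_t=\eta\,t\partial_t$ gains one order at the inner face. So the inner part of the first expression in \eqref{diff} is $-\frac12r^2L$ applied to the inner part of $u$. Its outer part is $-\frac12r^2\Box_\flat$ applied to the outer part of $u$.

\subsection{An existence theorem on the four-sphere}
\begin{theorem}[The four-sphere]\label{main1}
For every sufficiently large $k$ there are $T>0$ and a smooth invariant Ricci-flat Lorentzian metric $g$ on $\M\cong[T,\infty)\times S^4$ such that:
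\begin{itemize}
\item $(r\nabla^{g_0})^j(g-g_0)=O(t^{-1+\varepsilon})$ for all $j\ge0$ and $\varepsilon>0$,
\item $t^{-3}\vol\Sigma_t$ converges to a positive number,
\item the hypotheses of Lemma \ref{criterion} hold.
\end{itemize}
\end{theorem}

\begin{remark}
The field $\partial_\theta$ generates an isometric circle action on each $\Sigma_t$. Its orbits have bounded length, and its two fixed points lie in the instanton. We make no claim of stability, since the construction tunes the unstable modes $e_i$.
\end{remark}

We begin with the model problem at the outer face.

\begin{lemma}\label{outer} Let $j\ge1$.
\begin{enumerate}
\item[(i)] For every outer term $f$ of order $j$ there is an outer term $u$ of order $j$ with $r^2\Box_\flat u=f$.
\item[(ii)] Let the 1-form $V$ be an outer term of order $j+1$ with $\Box_\flat V=0$ away from the ray over $p$. Then $V=d\phi$, where $\phi$ is an outer term of order $j$ whose coefficients are smooth on $Y$, and $\Box_\flat\phi=0$.
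\end{enumerate}
\end{lemma}
\begin{proof}
(i) We have to solve $t^2\Box_\flat u=\eta^{-2}f$. In the coordinates $(t,y)$ we have $\eta=|y|$ and
\[t^2\Box_\flat=\Delta_y-\mathcal D(\mathcal D-1),\qquad\mathcal D:=t\partial_t-y\cdot\partial_y .\]
The operator $\mathcal D$ preserves powers of $|y|$ and does not raise powers of $\log t$. Every term $|y|^{l-2}(\log|y|)^mc(y/|y|)$ is the Laplacian of a finite sum of terms $|y|^l(\log|y|)^{m'}c_{m'}(y/|y|)$. So we can solve the equation at $p$ successively for $l=0,1,\ldots$ and sum asymptotically. This leaves a sum of source terms $t^{-j}(\log t)^qf_q$ with $f_q$ smooth on $Y$.

Consider the operators $N(z):=t^{2-z}\Box_\flat t^z$ on sections over $Y$. Up to multiplication on both sides by powers of $t/s$, they equal $L_Y-z(z+2)$, where $L_Y$ is a fixed operator with the principal part of $\Delta_Y$. They are invertible for large real $z$, so $N(z)^{-1}$ is meromorphic. The remaining equations are solved by
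\[\operatorname{Res}_{z=-j}\ q!\,(z+j)^{-q-1}\,t^zN(z)^{-1}f_q .\]
Finally we average over $\langle\tau,\sigma\rangle$.

(ii) The coefficients of $V$ grow at most like powers of $\log|y|$, and $\dim Y=3$. So the equation holds across the ray in the sense of distributions. Elliptic regularity, applied by descending induction on the power of $\log t$, shows that the coefficients are smooth.

If a function $s^{-l}\sum_{q\le q_0}(\log s)^qv_q$ solves the wave equation on $\mathcal C$, then $\Delta_Yv_{q_0}=l(l-2)v_{q_0}$. Thus $v_{q_0}$ vanishes if $l\ge3$ and is constant if $l=2$. The function $V(\partial_\theta)$ has $l\ge2$ and is odd under $\sigma$, so it vanishes. The function $\dv V$ has $l\ge3$, so it vanishes too.

It follows that $dV$ solves Maxwell's equations on the four-dimensional spacetime $\mathcal C$. The energy $s^4\int_Y|dV|^2\,dv^{g_Y}$ associated with the conformal Killing field $s\partial_s$ is conserved. It tends to zero, since $dV=O(s^{-3+\varepsilon})$ in an orthonormal frame adapted to $\partial_s$. Hence $dV=0$. Put $\phi:=-\int_s^\infty V(\partial_s)\,ds$. The closed form $V-d\phi$ annihilates $\partial_s$, so it is the pullback of a form on $Y$. Its coordinate components tend to zero as $s\to\infty$, so it vanishes. Finally $\Box_\flat\phi=\dv V=0$.
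\end{proof}

\begin{lemma}\label{formal}
There is a metric $\hat g\in g_0+\PP^{1,1}$ such that $P(\hat g)$, $W(\hat g)$ and $\Ric(\hat g)$ decay faster than every power of $t$, together with all derivatives.
\end{lemma}
\begin{proof}
Consider the following condition on $g\in g_0+\PP^{1,1}$:
\begin{equation}\tag{$*_j$}
r^2P(g)\in\PP^{j,j},\qquad rW(g)\in\PP^{j,j}.
\end{equation}
The metric $g_0$ satisfies $(*_1)$. Indeed, $W(g_0)=0$, and $P(g_0)$ is $O(t^{-3})$ and supported in $\delta\le\eta\le2\delta$. We show in three steps that a correction in $\PP^{j,j}$ leads from $(*_j)$ to $(*_{j+1})$. Let $\chi_0(r)$ be a cutoff function that is $0$ for $r\le R$ and $1$ for $r\ge2R$.

\textbf{The outer face.} The outer part of $2r^2P(g)$ is an outer term of order $j$. Let $u$ be the corresponding solution from Lemma \ref{outer}(i), and add $\chi_0u\in\PP^{j,j}$ to $g$. Then $r^2P(g)\in\PP^{j,j+1}$.

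\textbf{The inner face.} The inner part of $r^2P(g)$ is now $r^2t^{-j}\sum_q(\log t)^qf_q$, where the expansions of the $f_q$ start at $r^{-3}$. By Lemma \ref{inner}(i) we can solve $Lu_q=2f_q$. We add $\chi(\eta)\,t^{-j}\sum_q(\log t)^qu_q\in\PP^{j,j+1}$ to $g$. Then $r^2P(g)\in\PP^{j+1,j+1}$, and still $rW(g)\in\PP^{j,j}$.

\textbf{The gauge.} Since $r^2\Ric(g)\in\PP^{1,1}$, equation \eqref{bianchi} gives $r^3\Box_gW\in\PP^{j+1,j+1}$. Write the inner part of $rW$ as $r\,t^{-j}\sum_q(\log t)^qW_q$. The $W_q$ are harmonic on $K$ and decay, so they vanish. Thus $rW\in\PP^{j+1,j}$. Its outer part is therefore $rV$, where $V$ is an outer term of order $j+1$ with $\Box_\flat V=0$. By Lemma \ref{outer}(ii), $V=d\phi$.

We transfer $\phi$ to a function $\tilde\phi\in\PP^{j,j}$ on $\M$ by replacing its argument $y$ near $p$ with $\chi_0(r)x/t$. The outer part of $\tilde\phi$ is $\phi$, and its inner part depends only on $t$. In particular $r\,d\tilde\phi\in\PP^{j+1,j}$. Put $g':=e^{2\tilde\phi/3}g$. In dimension five, \eqref{gauge} gives
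\[W(g')=W(g)-d\tilde\phi ,\]
so $rW(g')\in\PP^{j+1,j+1}$. The outer part of $g'-g\in\PP^{j,j}$ is $\frac23\phi\,g_\flat$, which is annihilated by $\Box_\flat$. The inner part is a function of $t$ times $-dt^2+g_K$, which is annihilated by $L$. Hence $r^2P(g')\in\PP^{j+1,j+1}$, and $g'$ satisfies $(*_{j+1})$.

By Borel's lemma we can sum all corrections asymptotically. By \eqref{diff}, the resulting metric $\hat g$ satisfies $(*_j)$ for every $j$.
\end{proof}

From now on $\nabla$, $\Box$ and $\Ro$ refer to $\hat g$. Let $\nu$ be the future unit normal of the $\Sigma_t$. We measure tensors with the Riemannian metric $e:=\hat g+2\nu^\flat\otimes\nu^\flat$. It is essential for the energy estimates that no logarithms appear in the next lemma.

\begin{lemma}\label{geom}
We have $\Hess t\le Ct^{-3/2}e$. Moreover, for all $j\ge0$,
\[|\nabla^{j+1}\nu|\le\frac{C_j}{t\,r^j},\qquad|\nabla^j\Rm|\le\frac{C_j}{r^{2+j}},\qquad|\Rm(\nu,\cdot,\cdot,\cdot)|\le\frac C{tr},\qquad|\nabla_\nu\Rm|\le\frac C{tr^2}.\]
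\end{lemma}
\begin{proof}
Let $u:=\hat g-g_0\in\PP^{1,1}$, with inner part $t^{-1}\sum_q(\log t)^qu_q$. The $u_q$ grow at most like powers of $\log r$. Since $P(g_0)$ vanishes for $\eta\le\delta$, we have $Lu_q=0$. By Lemma \ref{kernel}(i), $u_q(\partial_t,\cdot)$ is a constant multiple of $dt$. Hence the covariant derivative of $u(\partial_t,\cdot)$ with respect to $g_0$ is of class $\PP^{2,2}$ on $\{\eta\le\delta\}$. The same is true of $\partial_tu$. On this region $dt$ is $g_0$-parallel, and
\[2(\Hess t)_{\alpha\beta}=\nabla^{g_0}_\alpha u_{\beta t}+\nabla^{g_0}_\beta u_{\alpha t}-\partial_tu_{\alpha\beta}+u*\nabla^{g_0}u\]
is of class $\PP^{2,2}$. Here and below $*$ denotes contractions with coefficients that depend smoothly on the metrics. On $\{\eta\ge\delta\}$ the connections of $\hat g$ and $g_\flat$ differ by a tensor of class $\PP^{2,2}$. Altogether
\[\Hess t-\Hess_\flat t\in\PP^{2,2}.\]
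The tensor $\Hess_\flat t$ is supported in $\eta\ge3\delta$, is homogeneous of degree $-1$, and is nonpositive by \eqref{concave}. This proves the bounds for $\Hess t$ and for $\nu$.

The bound for $\nabla^j\Rm$ holds for $g_0$ and is not affected by $u$. The last two bounds follow from the Ricci identity for $\nu$ and the second Bianchi identity, which give
\[|\Rm(\nu,\cdot,\cdot,\cdot)|\le C|\nabla^2\nu|,\qquad|\nabla_\nu\Rm|\le C\big(|\nabla^3\nu|+|\nabla\nu||\Rm|\big).\qedhere\]
\end{proof}

The lapse of the foliation is bounded above and below. The slices have uniformly bounded geometry, because $\ell$ is fixed. We write $\|\cdot\|$ for the norm of $L^2(\Sigma_t)$ and put
\[\|u\|_E^2:=\|\nabla u\|^2+t^{-2}\|u\|^2,\]
where $\nabla u$ includes the time derivative. Choose smooth functions $\chi_1,\chi_2$ of $\eta$ with $\chi_1^2+\chi_2^2=1$, such that $\chi_1=1$ for $\eta\le\delta/2$ and $\chi_1=0$ for $\eta\ge\delta$. Hardy's inequality on $K$, applied to $\chi_1|u|$, gives
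\begin{equation}\label{hardy}
\|u/r\|\le C\|u\|_E .
\end{equation}

We will use the usual energy estimate with multiplier $\nu$. Let $g=\hat g+h$ with $|h|$ small and $|\nabla h|\le C/t$. Suppose that a tensor $u$ satisfies
\[g^{\alpha\beta}\nabla_\alpha\nabla_\beta u=O(t^{-1})\nabla u+O(t^{-2})u+f .\]
Since $|\nabla\nu|\le C/t$, Gronwall's inequality gives for $t\le t'$
\begin{equation}\label{energy}
\|u(t)\|_E\le C(t'/t)^C\|u(t')\|_E+C\int_t^{t'}(\xi/t)^C\|f(\xi)\|\,d\xi .
\end{equation}

The term $2\Ro$ in the linearized Einstein equation does not decay in time, so it needs a separate argument. For an invariant symmetric 2-tensor $h$ and a large constant $A$, define
\[\E(t):=\int_{\Sigma_t}\big(|\nabla h|^2+At^{-2}|h|^2-2\langle\Ro h,h\rangle\big),\qquad b_i^\pm(t):=\int_K\chi_1\big\langle h\pm\omega_i^{-1}\partial_th,\,e_i\big\rangle .\]
The second integral is taken with respect to the product metric.

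\begin{lemma}\label{linear}
Let $f:=(\Box+2\Ro)h$. For large $A$ and $T$ we have $|\E|\le C\|h\|_E^2$ and
\begin{align}
\|h\|_E^2&\le C\big(|\E|+|b^+|^2+|b^-|^2\big),\label{coercive}\\
|\E'|&\le Ct^{-1}\|h\|_E^2+C\|h\|_E\|f\|,\label{almost}\\
\big|(b_i^\pm)'\mp\omega_ib_i^\pm\big|&\le Ct^{-1/2}\|h\|_E+C\|f\|.\label{modes}
\end{align}
\end{lemma}
\begin{proof}
The upper bound for $|\E|$ follows from \eqref{hardy}. To prove \eqref{coercive}, split $h$ into $\chi_1h$ and $\chi_2h$. The localization error is $O(t^{-2})\|h\|^2$. On the support of $\chi_2$ we have $|\Ro|\le Ct^{-2}$. Both contributions are absorbed by choosing $A$ large. On the support of $\chi_1$, the metric $\hat g$ differs from $-dt^2+g_K$ by $O(t^{-1/2})$, with all $r\nabla$-derivatives. So Lemma \ref{inner}(ii) applies to $\chi_1h$, up to an error $O(t^{-1/2})\|h\|_E^2$. Since $(\chi_1h,e_i)=\frac12(b_i^++b_i^-)$, we obtain \eqref{coercive}.

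For \eqref{almost}, put $\mathcal V:=At^{-2}-2\Ro$ and
\[T_{\alpha\beta}:=\langle\nabla_\alpha h,\nabla_\beta h\rangle-\tfrac12\hat g_{\alpha\beta}\big(\langle\nabla^\lambda h,\nabla_\lambda h\rangle+\langle\mathcal Vh,h\rangle\big).\]
Then $\E=2\int_{\Sigma_t}T(\nu,\nu)$. The divergence of $T(\cdot,\nu)$ equals $\langle f-At^{-2}h,\nabla_\nu h\rangle$, up to terms bounded by a multiple of
\[|\nabla\nu|\big(|\nabla h|^2+|\mathcal V||h|^2\big)+|\mathcal V-\mathcal V^*||h||\nabla h|+|\nabla_\nu\mathcal V||h|^2 .\]
Here the adjoint refers to $e$. Since $\Ro$ is self-adjoint for $\hat g$, we have $|\mathcal V-\mathcal V^*|\le C|\Rm(\nu,\cdot,\cdot,\cdot)|$. By Lemma \ref{geom}, all error terms are bounded by $Ct^{-1}(|\nabla h|^2+r^{-2}|h|^2)$. Now use \eqref{hardy}.

For \eqref{modes}, solve $(\Box+2\Ro)h=f$ for $\partial_t^2h$ on the support of $\chi_1$. With $\partial$ standing for $\partial_t$ or $\nabla^K$, this gives
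\[\partial_t^2h=Lh+O(t^{-1/2})\big(\nabla^K\partial h,\ \partial h,\ h\big)+O(1)f ,\]
where the derivatives of the coefficients obey the same bounds. Pair this with $\chi_1e_i$ and integrate by parts on $K$. Terms that contain derivatives of $\chi_1$ are exponentially small multiples of $\|h\|_E$. The estimate follows from $Le_i=\omega_i^2e_i$ and \eqref{hardy}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
We look for $g=\hat g+h$ with $\hat P(g)=0$, where $\hat P$ and $\hat W$ are defined by \eqref{gauge} with $\hat g$ in place of $g_0$. This is the quasilinear wave equation
\begin{equation}\label{wave}
g^{\alpha\beta}\nabla_\alpha\nabla_\beta h+2\Ro h=2\Ric(\hat g)+\Ric(\hat g)*h+\Rm*h*h+\nabla h*\nabla h .
\end{equation}

\textbf{Step 1: A weight.} Choose an increasing sequence $T_i\ge(i+1)^2$ such that $|\nabla^j\Ric(\hat g)|\le t^{-2i-2}$ for $j\le i$ and $t\ge T_i$. Let $\lambda$ be smooth and nondecreasing with $i\le\lambda\le i+1$ on $[T_i,T_{i+1}]$, and put $w(t):=\exp(-\int_{T_1}^t\lambda(\xi)\,d\xi/\xi)$. Then $w$ decays faster than every power of $t$, and $w'/w\to0$. For every $j$ we have $|\nabla^j\Ric(\hat g)|=O(w^2)$. For fixed $C$ and $m$, the function $t^Cw$ is eventually decreasing, and
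\begin{equation}\label{weight}
\int_t^\infty(\xi/t)^C\xi^{m-1}w(\xi)\,d\xi\le\frac{t^mw(t)}{\lambda(t)-C-m}=o(t^mw(t)) .
\end{equation}

\textbf{Step 2: A priori estimates.} Let $T'>T$ and let $\beta$ be a vector with $|\beta|\le w(T')$. At time $T'$ we prescribe $h$ and $\partial_th$ as the linear combinations of the tensors $\chi_1e_i$ for which $b^+=0$ and $b^-=\beta$. By \eqref{wave}, these data satisfy $\|\nabla^jh\|_E\le C_jw(T')$ for all $j$. We solve \eqref{wave} backwards. The solution is invariant, by uniqueness. Suppose that on an interval $[t_1,T']\subset[T,T']$
\begin{equation}\label{boot}
|b^-|\le w,\qquad\|h\|_E\le\Lambda w,\qquad\|\nabla^jh\|_E\le t^{2j}w\quad(1\le j\le6).
\end{equation}
We claim that the second and third bounds improve by a factor $\frac12$, if first $\Lambda$ and then $T$ are chosen large. All estimates below are uniform in $T'$ and $\beta$.

By Sobolev's inequality on the four-dimensional slices, $|\nabla^jh|=O(t^Cw)$ for $j\le4$. Hence $\|(\Box+2\Ro)h\|=O(t^Cw^2)$, and \eqref{modes} gives
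\begin{equation}\label{modes2}
(b_i^\pm)'=\pm\omega_ib_i^\pm+o(w).
\end{equation}
Since $b^+(T')=0$ and $w$ is decreasing, backward integration gives $b^+=o(w)$. From \eqref{almost} and \eqref{weight} we get $|\E(t)|\le Cw(T')^2+o(w(t)^2)$. Now \eqref{coercive} yields $\|h\|_E^2\le(C_0+o(1))w^2$, with $C_0$ independent of $\Lambda$. This improves the second bound if $\Lambda^2>4C_0$.

Next we differentiate \eqref{wave} $j$ times, $1\le j\le6$. The commutators and the linear terms are bounded by $C\sum_{i\le j}|\nabla^ih|$. In the remaining nonlinear terms, each factor carries at most $j+1$ derivatives, and all factors together carry at most $j+2$. So all but one of them can be estimated in $L^\infty$. Therefore
\[\big\|g^{\alpha\beta}\nabla_\alpha\nabla_\beta\nabla^jh\big\|\le C\Big(t\|h\|_E+\sum_{1\le i<j}\|\nabla^ih\|_E\Big)+O(t^Cw^2)\le C\Lambda t^{2j-1}w .\]
By \eqref{energy} and \eqref{weight}, $\|\nabla^jh\|_E\le Cw+o(t^{2j}w)$. This proves the claim. By the continuation criterion for quasilinear wave equations, the solution exists and satisfies \eqref{boot} as long as $t\ge T$ and $|b^-|\le w$.

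\textbf{Step 3: The choice of $\beta$.} We show that for some $\beta$ the bounds \eqref{boot} hold on all of $[T,T']$. If there are no modes $e_i$, there is nothing to prove. Otherwise, suppose that the assertion is false. Then for each $\beta$ there is a largest time $t_*(\beta)\in[T,T']$ with $|b^-|=w$. At this time, \eqref{modes2} and $w'/w\to0$ give
\[\frac{d}{dt}\frac{|b^-|^2}{w^2}\le-2\min_i\omega_i+o(1)<0 .\]
The crossing is transversal, so $t_*$ is continuous in $\beta$. If $|\beta|=w(T')$, then $t_*=T'$. Hence $\beta\mapsto w(T')\,b^-(t_*)/w(t_*)$ is a retraction of a closed ball onto its boundary, which is impossible.

\textbf{Step 4: The limit.} For the solutions from Step 3 we have, uniformly in $T'$,
\[\|\nabla^jh\|_E\le C_jt^{2j}w\qquad\text{for all }j .\]
For $j\ge7$ this follows by induction, as in Step 2. Indeed, the term $\nabla h*\nabla^{j+1}h$ is a first order term of the kind allowed in \eqref{energy}. In every other product the highest factor has at most $j$ derivatives. The other factors have at most $\lfloor j/2\rfloor+1\le j-3$ derivatives, so the induction hypothesis bounds them in $L^\infty$.

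Let $T'\to\infty$. A subsequence converges locally smoothly to an invariant solution $h$ of \eqref{wave} on $\M$. It decays faster than every power of $t$, together with all derivatives.

\textbf{Step 5: The Einstein equations.} The tensors $\hat W(g)$ and $\Ric(g)$ decay in the same way. By \eqref{bianchi}, $\Box_g\hat W+\Ric(g)\cdot\hat W=0$. So \eqref{energy} applies with $f=0$, and
\[\|\hat W(t)\|_E\le C(t'/t)^C\|\hat W(t')\|_E\to0\qquad(t'\to\infty).\]
Thus $\hat W=0$ and $\Ric(g)=\hat P(g)=0$.

The estimate for $g-g_0$ follows from $\hat g-g_0\in\PP^{1,1}$. It implies the statement about the volume and the bounds for $g(\nabla t,\nabla t)$. Causal vectors satisfy $|v|\le C|dt(v)|$. So Lemma \ref{geom} and the rapid decay of $h$ give the required bound for $\Hess_gt$.
\end{proof}

\subsection{An existence theorem on odd spheres}
Let $\zeta$ be the contact form of a Sasakian manifold of dimension $2m+1$, and let $g^T$ be its transverse Kähler metric. Suppose that $g^T$ is Einstein with negative constant. After multiplying $g^T$ and $\zeta$ by constants, we may assume that
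\begin{equation}\label{sasaki}
\Ric(g^T)=-(2m-1)g^T,\qquad d\zeta\text{ is the Kähler form of }g^T .
\end{equation}

\begin{theorem}[Odd spheres]\label{main2}
For $m\ge2$ the standard sphere $S^{2m+1}$ carries a structure \eqref{sasaki}. Put
\[B(\xi):=1+\xi^2,\qquad U(\xi):=\sum_{j=0}^m\binom mj\frac{2m-1}{2j-1}\,\xi^{2j},\qquad F:=U/B^m .\]
For large $\xi_0$, the metric
\[g=-F^{-1}d\xi^2+4F\,\zeta^2+B\,g^T\]
on $[\xi_0,\infty)\times S^{2m+1}$ is Ricci-flat. It satisfies the hypotheses of Lemma \ref{criterion} with $t:=\xi_0+\int_{\xi_0}^\xi F^{-1/2}$.
\end{theorem}

\begin{proof}
The first statement is essentially contained in \cite{BGM}. We recall the argument, with a choice of exponents that gives the standard differentiable structure in every dimension. Let $a_0,\ldots,a_m$ be distinct primes greater than $m+2$, and let $A$ be their product. Put $N:=8|bP_{2m+2}|$ and $a_{m+1}:=1+NA$. The exponents are odd and pairwise coprime. So the link of $\sum z_i^{a_i}=0$ in $\mathbb C^{m+2}$ is a homotopy sphere that bounds a parallelizable manifold. We use the criteria of \cite{Bri}, see also \cite[Sections 8 and 9]{Mil}.

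For even $m$, the link is standard if the characteristic polynomial of the monodromy takes a value $\pm1$ modulo $8$ at $-1$. Here this polynomial is a product of cyclotomic polynomials of odd order greater than one, so the value is $1$.

For odd $m$, the link is standard if the signature
\[\sum_{0<x_i<a_i}\operatorname{sgn}\sin\Big(\pi\sum_i\frac{x_i}{a_i}\Big)\]
is divisible by $N$. Fix $x_0,\ldots,x_m$. The summand is constant while $x_{m+1}/a_{m+1}$ stays in one of the intervals $(j/A,(j+1)/A)$, $0\le j<A$. Each of these contains exactly $N$ such fractions. So the signature is divisible by $N$.

Since $\sum1/a_i<1$, the natural Sasakian structure of the link has negative basic first Chern class. By the transverse Aubin--Yau theorem it can be deformed to one whose transverse metric is Einstein with negative constant \cite{BGM}. This gives \eqref{sasaki}.

Now write $g=-dt^2+\alpha^2\zeta^2+\beta^2g^T$, and put $u:=\dot\alpha/\alpha$, $v:=\dot\beta/\beta$ and $H:=u+2mv$. By O'Neill's formulas, the Ricci eigenvalues of a slice are
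\[\frac{m\alpha^2}{2\beta^4}\ \text{ along the fibers},\qquad-\frac{2m-1}{\beta^2}-\frac{\alpha^2}{2\beta^4}\ \text{ on }\ker\zeta .\]
The momentum constraint holds because the fibers are generated by a Killing field of constant length. The remaining vacuum equations are
\begin{gather*}
\dot u+Hu=-\frac{m\alpha^2}{2\beta^4},\qquad\dot v+Hv=\frac{2m-1}{\beta^2}+\frac{\alpha^2}{2\beta^4},\\
H^2-u^2-2mv^2=\frac{2m(2m-1)}{\beta^2}+\frac{m\alpha^2}{2\beta^4}.
\end{gather*}
Insert $\alpha^2=4F$, $\beta^2=B$ and $\partial_t=\sqrt F\,\partial_\xi$. The second and third equations both become
\[\xi U'-U=(2m-1)B^m,\]
which holds by the definition of $U$. The first becomes $BU''=2m(\xi U'-U)$, which follows by differentiation. So $g$ is Ricci-flat.

Finally, $F=1+O(\xi^{-2})$ and $F'=O(\xi^{-3})$. Hence $t=\xi+O(1)$, $u=O(t^{-3})$ and $v>0$. The volume of $\Sigma_t$ is asymptotic to a positive multiple of $t^{2m}$. For a causal vector $X$,
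\[\Hess t\,(X,X)=-u\,\alpha^2\zeta(X)^2-v\,\beta^2g^T(X,X)\le Ct^{-3}dt(X)^2 .\]
This finishes the proof.
\end{proof}

\end{document}
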